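\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\grad}{\operatorname{grad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Weil--Petersson pairing of ideal geodesics as a period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolpert gave a formula for the Weil--Petersson pairing of length gradients, and of Thurston shears, for balanced sums of ideal geodesics on a cusped hyperbolic surface. His proof doubles the surface, opens the cusps and passes to a limit. We give a short proof on the surface itself: the pairing is the integral of a Poincar\'e series along a geodesic, and three elementary integrals evaluate it. The balancing hypothesis is not needed. The cusp term of the original statement requires a correction, which we make and justify by a counterexample. Shear--length duality and the Poisson bracket formulas follow from the imaginary part.
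\end{abstract}

\section{Introduction}

\subsection*{Notation}

Let $X=\HH/G$ be a hyperbolic surface of finite area with cusps, where $G\subset PSL_2(\RR)$ is torsion-free. Let $\cT$ be its Teichm\"uller space and $Q(X)$ its space of integrable holomorphic quadratic differentials. Write $z=x+iy$. Tangent vectors to $\cT$ at $X$ are represented uniquely by the Beltrami differentials $\mu=y^2\bar\psi$ with $\psi\in Q(X)$. The Weil--Petersson Hermitian product and K\"ahler form are
\[
\langle\mu,\nu\rangle=\int_X\mu\bar\nu\,\frac{dx\,dy}{y^2},
\qquad \omega(\mu,\nu)=\Re\langle i\mu,\nu\rangle .
\]
Gradients are defined by $dL(\mu)=\Re\langle\mu,\grad L\rangle$, and the Poisson bracket is $\{L,L'\}=\omega(\grad L,\grad L')$. These are the normalizations of \cite{W}.

A \emph{cusp point} is a parabolic fixed point $p$ of $G$. A \emph{cusp coordinate} at $p$ is an upper half-plane coordinate $z$ in which $p=\infty$ and the stabilizer of $p$ is generated by $z\mapsto z+1$. It is unique up to a real translation. The horoball $B_p=\{y>1\}$ covers the cusp region bounded by the horocycle of length $1$.

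An \emph{ideal geodesic} $\alpha$ is the projection of an unoriented line joining two cusp points $p,q$. It need not be simple. Its \emph{reduced length} $\ell_\alpha=\ell_{pq}$ is the distance from $B_p$ to $B_q$. Each of the two ends $\xi$ of $\alpha$ lifts, in a coordinate at its cusp, to a family of vertical lines $\Re z\in x_\xi+\ZZ$. For ends $\xi,\zeta$ at the same cusp, $x_\zeta-x_\xi\in\RR/\ZZ$ is the fraction of a horocycle from $\xi$ to $\zeta$, measured counterclockwise about the cusp.

For a real weighted sum $\cA=\sum a_\alpha\alpha$, put $L(\cA)=\sum a_\alpha\ell_\alpha$. The sum is \emph{balanced} if the weights of the ends at each cusp add up to zero. In that case $L(\cA)$ does not depend on the horocycles used to truncate.

Define $\Lambda$ on $\RR/\ZZ$ by
\[
\Lambda(0)=\log\frac1{2\pi},\qquad
\Lambda(a)=-\log(1-e^{-2\pi ia})=\log\frac1{2\sin\pi a}+i\pi\Big(a-\frac12\Big)\quad(0<a<1).
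\]
Let $R(u)=u\log\big|\frac{u+1}{u-1}\big|-2$, an even function. For lines $g_0,g$ with no common endpoint, put
\[
\rho(g_0,g)=\begin{cases}
R(\cosh d)&\text{if they are disjoint, at distance } d,\\
R(\cos\theta)-i\pi\cos\theta&\text{if they cross at angle }\theta,
\end{cases}
\]
where $\theta\in(0,\pi)$ is measured counterclockwise from $g_0$ to $g$.

\subsection*{Results}

\begin{theorem}\label{main}
For any ideal geodesics $\alpha,\beta$ and any lift $\tilde\alpha$ of $\alpha$,
\begin{equation}\label{formula}
\frac\pi2\,\langle\grad\ell_\alpha,\grad\ell_\beta\rangle
=\delta_{\alpha\beta}(\ell_\alpha+2)+\sum_{\xi,\zeta}\Lambda(x_\zeta-x_\xi)+\sum_g\rho(\tilde\alpha,g).
\end{equation}
The first sum is over the pairs of an end $\xi$ of $\alpha$ and an end $\zeta$ of $\beta$ at the same cusp. The second is over the lifts $g$ of $\beta$ that share no endpoint with $\tilde\alpha$, and it converges absolutely.
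\end{theorem}

The lifts in the second sum correspond to the homotopy classes of arcs from $\alpha$ to $\beta$, with endpoints free to slide, that are not homotopic into a cusp. Intersection points are included. By bilinearity, \eqref{formula} gives $\langle\grad L(\cA),\grad L(\cB)\rangle$ for all weighted sums.

A balanced sum $\cA$ of disjoint simple ideal geodesics defines an infinitesimal Thurston shear $\sigma_\cA$: cut along each $\alpha$ and slide to the right at speed $a_\alpha$.

\begin{theorem}\label{dual}
For such a sum, $\sigma_\cA=\frac i2\grad L(\cA)$; equivalently, $2\omega(\,\cdot\,,\sigma_\cA)=dL(\cA)$. Hence, for any two such sums,
\[
4\langle\sigma_\cA,\sigma_\cB\rangle=\langle\grad L(\cA),\grad L(\cB)\rangle .
\]
\end{theorem}

\subsection*{Previous work and what is new}

For closed geodesics, the differential of length is due to Gardiner \cite{Ga}. The imaginary part of the gradient pairing is Wolpert's cosine formula \cite{W83}, and the real part is Riera's formula \cite{Ri}.

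The pairing formula for balanced sums of ideal geodesics is the main result of Wolpert's paper \cite[Theorem 32]{W}, and Theorem \ref{dual} is part of his Theorems 21 and 32. He doubles $X$, opens the cusps to short geodesics, and takes a limit of Riera's formula. This uses Chabauty convergence, estimates for Beltrami differentials on collars, uniform tail bounds, and an asymptotic expansion of divergent sums over arcs that circle the short geodesics. I know of no other proof of the pairing formula. Up to normalization, the imaginary part of \eqref{formula} is the cosine formula of Roger and Yang \cite[Corollary 3.21]{RY}, which builds on Mondello's expression for the Poisson structure \cite{Mo}. \v Sari\'c, Wang and Wolfram \cite{SWW} compute the metric in shear coordinates in the different setting of universal Teichm\"uller space.

This paper contributes three things.

\begin{enumerate}
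\item \emph{A direct proof.} There is no degeneration of surfaces, and no result of \cite{W} or \cite{Ri} is used. Beyond the definitions and elementary hyperbolic geometry, Theorem \ref{main} needs two classical facts: the horoballs $B_p$ are pairwise disjoint \cite[Theorem 4.4.6]{Bu}, and Ahlfors' variational formula \eqref{ahlfors}. Theorem \ref{dual} also uses the fact that shears are coordinates on $\cT$.
\item \emph{No balancing hypothesis.} Formula \eqref{formula} holds for individual geodesics.
\item \emph{A correction.} The formula stated in \cite[Theorem 32]{W} is the balanced case of \eqref{formula}, except that for $0<a<1$ it has $\log\frac{a(1-a)}{2\sin\pi a}$ in place of $\Lambda(a)$. As stated it is false: the factor $a(1-a)$ must be deleted, and the complex pairing needs the imaginary part of $\Lambda$. Section \ref{corr} gives a counterexample and locates the slip. All other terms agree.
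\end{enumerate}

Statements and numbering from \cite{W} refer to the arXiv text; I have not compared the journal version.

\section{The gradient of reduced length}

For a line $g$ with endpoints $p,q$, put
\[
\varphi_g=\varphi_{pq}=\Big(\frac1{z-p}-\frac1{z-q}\Big)^2dz^2,
\qquad \varphi_{p\infty}=\frac{dz^2}{(z-p)^2}.
\]
This differential does not depend on the half-plane coordinate. We identify a differential with its coefficient when the coordinate is clear. For an ideal geodesic $\beta$, put
\[
\Theta_\beta=\sum_{g\text{ a lift of }\beta}\varphi_g .
\]
A lift $g$ has trivial stabilizer, since $G$ has no torsion and no hyperbolic element of $G$ fixes a cusp point. So $\Theta_\beta$ is the Poincar\'e series $\sum_{\gamma\in G}\gamma^*\varphi_g$.

Fix a cusp coordinate $z$. For a cusp point $p\in\RR$, let $h_p$ be the Euclidean diameter of $B_p$. The map $w=h_p/(p-z)$ takes $B_p$ to $\{\Im w>1\}$, so it is a cusp coordinate at $p$. The distances between horoballs are given by
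\begin{equation}\label{horo}
e^{\ell_{p\infty}}=\frac1{h_p},\qquad e^{\ell_{pq}}=\frac{(p-q)^2}{h_ph_q}.
\end{equation}

\begin{lemma}\label{conv}
The series $\sum_g|\varphi_g|$ over the lifts of $\beta$ converges locally uniformly. In any cusp coordinate, and uniformly on $y\ge y_0>0$, the vertical lifts contribute $O(y^{-1})$ and the others contribute $O(y^{-3})$.
\end{lemma}

\begin{proof}
For real $p$ we have $\sum_{n\in\ZZ}|z-p-n|^{-2}\le y^{-2}+\pi y^{-1}$. This handles the vertical lifts, which form at most two $\ZZ$-orbits. Since $|z-q-n|\ge y$, it also bounds the contribution of the $\ZZ$-orbit of a nonvertical lift $(p,q)$ by $(p-q)^2(y^{-4}+\pi y^{-3})$. It remains to show that $\sum(p-q)^2$, taken over these orbits, is finite.

Represent each orbit with $h_q\le h_p$ and $0\le p<1$. By \eqref{horo}, the number $w(q)=h_p/(p-q)$ satisfies $|w(q)|\ge e^{-\ell_\beta/2}$. For fixed $p$ these numbers lie in at most two cosets of $\ZZ$, because $w$ is a cusp coordinate at $p$. Hence
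\[
\sum_q(p-q)^2=h_p^2\sum_q w(q)^{-2}\le Ch_p^2,
\]
with $C$ depending only on $\ell_\beta$. Finally $\sum_{0\le p<1}h_p^2<\infty$, since these $B_p$ are disjoint discs in a bounded region.
\end{proof}

For the rest of this section and the next, choose the cusp coordinate $z$ so that $\tilde\alpha$ is the imaginary axis. Put
\[
h=h_0=e^{-\ell_\alpha},\qquad w=-h/z .
\]
Thus $z$ and $w$ are cusp coordinates at the two ends of $\tilde\alpha$, and $\tilde\alpha$ is the imaginary axis in both.

The next lemma is Gardiner's formula for an ideal geodesic. The idea of varying a cross ratio and telescoping is used for closed geodesics in \cite[\S2]{W}.

\begin{lemma}\label{gard}
The function $\ell_\alpha$ is smooth on $\cT$, the series $\Theta_\alpha$ lies in $Q(X)$, and
\[
d\ell_\alpha(\mu)=\frac2\pi\Re\int_X\mu\,\Theta_\alpha\,dx\,dy .
\]
That is, $\grad\ell_\alpha=\frac2\pi y^2\,\overline{\Theta_\alpha}$.
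\end{lemma}

\begin{proof}
Let $f^\mu$ be the quasiconformal self-map of $\HH$ with dilatation $\mu$ that fixes $0,1,\infty$. By \cite[Chapter V]{Ah}, $f^\mu(h)$ depends smoothly on $\mu$, and
\begin{equation}\label{ahlfors}
\frac{d}{dt}\Big|_{t=0}f^{t\mu}(h)=-\frac2\pi\Re\int_\HH\mu(z)\,\frac{h(h-1)}{z(z-1)(z-h)}\,dx\,dy .
\end{equation}
The map $f^{\mu}$ conjugates $z\mapsto z+1$ to a translation taking $0$ to $1$, so $z$ is still a cusp coordinate for the deformed group. The number $h=e^{-\ell_\alpha}$ is the image of $z=\infty$ under the generator $w\mapsto w-1$ of the stabilizer of $z=0$. Its deformed value is therefore $f^{\mu}(h)$. So $\ell_\alpha$ is smooth and $d\ell_\alpha(\mu)=\frac2\pi\Re\int_\HH\mu\kappa\,dx\,dy$, where
\begin{equation}\label{kernel}
\kappa=\frac{(h-1)\,dz^2}{z(z-1)(z-h)}
=\frac{dz^2}{z^2}-\frac{dz^2}{z(z-1)}-\frac{dw^2}{w(w+1)} .
\end{equation}
The second equality follows from $dw^2/(w(w+1))=-h\,dz^2/(z^2(z-h))$.

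The differential $dz^2/(z(z-1))$ equals $\frac12(\varphi_{0\infty}+\varphi_{1\infty}-\varphi_{01})$, and $0,1,\infty$ are cusp points. So its Poincar\'e series converges absolutely by Lemma \ref{conv}. That series is zero, because the sum over integer translations already telescopes:
\[
\sum_{n\in\ZZ}\Big(\frac1{z+n-1}-\frac1{z+n}\Big)=0 .
\]
The last term of \eqref{kernel} has the same form in the cusp coordinate $w+1$, so its Poincar\'e series vanishes too. Hence $\sum_{\gamma\in G}\gamma^*\kappa=\Theta_\alpha$.

Now $\kappa$ is integrable on $\HH$, since it has only simple poles and is $O(|z|^{-3})$ at infinity. Therefore $\Theta_\alpha$ is integrable on $X$, and $\int_\HH\mu\kappa=\int_X\mu\Theta_\alpha$.
\end{proof}

Define the \emph{period} of a quadratic differential $\psi=\psi(z)\,dz^2=\hat\psi(w)\,dw^2$ along $\tilde\alpha$ by
\begin{equation}\label{period}
I(\psi)=\int_0^{i\infty}\psi(z)\,z\,dz=\int_0^{i\infty}\hat\psi(w)\,w\,dw .
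\end{equation}
The integrals agree because $\psi(z)z\,dz=-\hat\psi(w)w\,dw$ and the two paths run in opposite directions. The following unfolding argument is classical for cusp forms; compare \cite{KZ,Ka}.

\begin{lemma}\label{unfold}
$\frac\pi2\langle\grad\ell_\alpha,\grad\ell_\beta\rangle=I(\Theta_\beta)$.
\end{lemma}

\begin{proof}
Let $\psi\in Q(X)$. In every cusp coordinate, $\psi=O(e^{-2\pi y})$ as $y\to\infty$. By Lemma \ref{conv}, the integral $\int_X|\psi|\sum_g|\varphi_g|\,y^2dx\,dy$, with $g$ running over the lifts of $\alpha$, is then finite. So we may unfold:
\[
\int_X\psi\,\overline{\Theta_\alpha}\,y^2dx\,dy
=\int_\HH\psi(z)\frac{y^2}{\bar z^2}\,dx\,dy
=\int_0^\pi\sin^2\theta\,\Big(\int_0^{e^{i\theta}\infty}\psi(z)\,z\,dz\Big)d\theta
=\frac\pi2 I(\psi).
\]
The inner integral is independent of $\theta$ by Cauchy's theorem, using the exponential decay in the coordinate $z$ near $\infty$ and in the coordinate $w$ near $0$. Take $\psi=\Theta_\beta$. By Lemma \ref{gard}, the left side is then $\frac{\pi^2}4\langle\grad\ell_\alpha,\grad\ell_\beta\rangle$.
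\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{unfold} we must compute $I(\Theta_\beta)$. We split the lifts of $\beta$ into three classes.

\medskip\noindent
\textbf{1. Lifts sharing no endpoint with $\tilde\alpha$.}
These are nonvertical in both $z$ and $w$. Cut $\tilde\alpha$ at the point $z=w=i\sqrt h$, and apply the bound $O(y^{-3})$ of Lemma \ref{conv} to each half in its own cusp coordinate. Since $y^{-3}\cdot y$ is integrable at infinity, we may integrate term by term, and the resulting series converges absolutely.

For $g$ with endpoints $p<q$, put $u=(q+p)/(q-p)$, so that $q/p=(u+1)/(u-1)$. Then
\[
z\,\varphi_g(z)=\frac p{(z-p)^2}+\frac q{(z-q)^2}+u\Big(\frac1{z-p}-\frac1{z-q}\Big).
\]
From $0$ to $i\infty$, each of the first two terms integrates to $-1$. The bracket integrates to $\log|q/p|$ if $pq>0$, and to $\log|q/p|+i\pi$ if $p<0<q$. In the first case the lines are disjoint and $|u|=\cosh d$. In the second they cross and $u=-\cos\theta$. In both cases $I(\varphi_g)=\rho(\tilde\alpha,g)$.

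\medskip
The remaining lifts are vertical in $z$ or in $w$. They form one $\ZZ$-family for each pair $(\xi,\zeta)$ in \eqref{formula}.

\medskip\noindent
\textbf{2. Families with $\xi\ne\zeta$.}
By the symmetry \eqref{period}, we may assume that $\xi$ is the end $z=\infty$. The family consists of the lines $\Re z\in a+\ZZ$, where $a\equiv x_\zeta-x_\xi$ and $0<a<1$. Its sum is
\[
\sum_{n\in\ZZ}\frac1{(z-a-n)^2}=\frac{\pi^2}{\sin^2\pi(z-a)}=-F_a''(z),
\qquad F_a(z)=\log\big(1-e^{2\pi i(z-a)}\big).
\]
Its period is therefore
\[
\big[F_a-zF_a'\big]_0^{i\infty}=-F_a(0)=\Lambda(a).
\]

\medskip\noindent
\textbf{3. Families with $\xi=\zeta$.}
These occur only if $\alpha=\beta$. There are then two, $\Re z\in\ZZ$ and $\Re w\in\ZZ$, and their only common line is $\tilde\alpha$. Their union contributes
\[
-F_0''(z)\,dz^2-F_0''(w)\,dw^2-\frac{dz^2}{z^2}.
\]
Integrate over the segment between $z=i\varepsilon$ and $z=ih/\varepsilon$, which has the same description in $w$. Each of the first two terms gives
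\[
\big[F_0-zF_0'\big]_{i\varepsilon}^{ih/\varepsilon}=1-\log(2\pi\varepsilon)+o(1).
\]
The third gives $-\log(h/\varepsilon^2)=\ell_\alpha+2\log\varepsilon$. As $\varepsilon\to0$, the total tends to $\ell_\alpha+2+2\Lambda(0)$.

\medskip
Adding the three classes gives \eqref{formula}. \qed

\section{Proof of Theorem \ref{dual}, and Poisson brackets}\label{shears}

Extend the geodesics of $\cA$ to an ideal triangulation $\Delta$, giving the new edges weight zero. Lift an edge $\eta$ to the line $(0,\infty)$ in a cusp coordinate, and let $p<0<q$ be the other vertices of the two adjacent triangles. The \emph{shear coordinate} of $\eta$ is $s_\eta=\log(|p|/q)$. The functions $s_\eta$ map $\cT$ diffeomorphically onto the vector space of balanced weights on $\Delta$ (Thurston; see \cite{Pe}).

Sliding to the right by $t$ along this lift replaces $q$ by $e^{-t}q$, and so adds $t$ to $s_\eta$. Thus $\sigma_\cA$ is the tangent vector characterized by $ds_\eta(\sigma_\cA)=a_\eta$ for all $\eta\in\Delta$. We check that $v=\frac i2\grad L(\cA)$ has this property.

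Edges of $\Delta$ do not cross, so only the $\Lambda$ terms of \eqref{formula} have an imaginary part. For $\beta\in\Delta$ we get
\begin{equation}\label{ends}
d\ell_\beta(v)=-\tfrac12\Im\langle\grad L(\cA),\grad\ell_\beta\rangle
=\sum_{\zeta\text{ an end of }\beta}W(x_\zeta).
\end{equation}
Here, at each cusp, $W(x)=-\frac1\pi\sum_\xi a_\xi\Im\Lambda(x-x_\xi)$, where $\xi$ runs over the ends at that cusp and $a_\xi$ is the weight of the corresponding edge.

The function $-\frac1\pi\Im\Lambda$ is a sawtooth. It has slope $-1$, jumps by $1$ at each integer, and takes the midpoint value there. The weights are balanced, so the slopes cancel and $W$ is a step function. Hence, if $\zeta'$ is the next end to the right of $\zeta$,
\begin{equation}\label{step}
W(x_{\zeta'})-W(x_\zeta)=\tfrac12(a_\zeta+a_{\zeta'}).
\end{equation}

Number the sides $(\infty,q)$, $(q,0)$, $(0,p)$, $(p,\infty)$ of the quadrilateral around $\eta$ as $1,2,3,4$. We work in $\HH$, so it does not matter if some of them project to the same edge. By \eqref{horo},
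\begin{equation}\label{alt}
2s_\eta=\ell_1-\ell_2+\ell_3-\ell_4 .
\end{equation}
In cusp coordinates at the vertices $\infty,0,q,p$, the edges occur consecutively from left to right as $(4,\eta,1)$, $(2,\eta,3)$, $(1,2)$, $(3,4)$, respectively. Apply \eqref{ends} to \eqref{alt}, group the eight terms by vertex, and use \eqref{step}:
\[
2\,ds_\eta(v)=\Big(a_\eta+\frac{a_4+a_1}2\Big)+\Big(a_\eta+\frac{a_2+a_3}2\Big)-\frac{a_1+a_2}2-\frac{a_3+a_4}2=2a_\eta .
\]
So $v=\sigma_\cA$. The other assertions follow because multiplication by $i$ is unitary. \qed

\medskip
The bracket formulas of \cite[Corollary 22 and Theorem 29]{W} now follow. Let $\cB$ be another balanced sum on $\Delta$. At each cusp, list the weights of the ends counterclockwise as $a_1,\dots,a_m$ and $b_1,\dots,b_m$, and put $A_j=a_1+\dots+a_j$, with $A_0=0$. By \eqref{step}, the value of $W$ at the $j$th end is $\frac12(A_{j-1}+A_j)$ plus a constant. Since $\sum b_j=0$, equation \eqref{ends} gives
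\[
\{L(\cA),L(\cB)\}=2\,dL(\cB)(\sigma_\cA)=\sum_{\text{cusps}}\ \sum_{j=1}^m(A_{j-1}+A_j)\,b_j .
\]
Next write \eqref{alt} as $2s_\eta=L(\mathcal E)$, where $\mathcal E=\sum_{\eta'}\epsilon_{\eta\eta'}\eta'$ is the alternating sum of the four sides. This sum is balanced, so
\[
\{s_\eta,s_{\eta'}\}=ds_{\eta'}(\sigma_{\mathcal E})=\epsilon_{\eta\eta'} .
\]
The right side is the signed count of corners bounded by $\eta$ and $\eta'$, which is Fock's bracket \cite{Fo}.

\section{Why the original cusp term must be corrected}\label{corr}

\paragraph{A counterexample.}
We use the configuration of \cite[Example 34]{W}. Let $G$ be the principal congruence subgroup of level $2$ in $PSL_2(\ZZ)$. Then $X$ is the thrice-punctured sphere, $Q(X)=0$, and every pairing vanishes.

The $PSL_2(\ZZ)$-translates of the lines $\Re z=0$ and $\Re z=\frac12$ project to ideal geodesics $\alpha_1,\alpha_2,\alpha_3$ and $\beta_1,\beta_2,\beta_3$, respectively. At each of the three cusps, $\cA=\sum\beta_j-\sum\alpha_j$ has four equally spaced ends with alternating weights $\pm1$, so it is balanced. Among the ordered pairs of distinct ends at a cusp, four have $a=\frac12$ and weight product $+1$. The other eight have $a\in\{\frac14,\frac34\}$ and weight product $-1$.

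By Theorem \ref{main}, the right side of \eqref{formula}, extended bilinearly to $(\cA,\cA)$, equals $0$. Inserting the factors $a(1-a)$, as in \cite[Theorem 32]{W}, therefore gives $\|\grad L(\cA)\|^2$ the impossible value
\[
\frac2\pi\cdot3\,\Big(4\log\frac14-8\log\frac3{16}\Big)=\frac{48}\pi\log\frac83\ne0 .
\]
Accordingly, the constant $\log(3^6\pi^4/2^{26})$ in the distance relation of that example must be increased by $8\log\frac83$, to $\log(\pi^4/36)$.

\paragraph{The source of the discrepancy.}
The proof of \cite[Theorem 35]{W} evaluates $\prod_{n=0}^N(a+n)$ as $\Gamma(a+N+1)/\Gamma(a+1)$. The denominator should be $\Gamma(a)$. With this change, the quantity $\Gamma(a+1)\Gamma(2-a)/2\pi=a(1-a)/(2\sin\pi a)$ in \cite[Corollary 36]{W} becomes
\[
\frac{\Gamma(a)\Gamma(1-a)}{2\pi}=\frac1{2\sin\pi a},
\]
in agreement with $\Re\Lambda$. The term $\Im\Lambda$ is needed as well. Without it the pairing of two sums on one triangulation would be real, and all the brackets in Section \ref{shears} would vanish.

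\paragraph{An independent check.}
On the same surface, sum \eqref{formula} over $\beta=\alpha_1,\alpha_2,\alpha_3$, with $\tilde\alpha$ the imaginary axis. We have $\ell_\alpha=2\log2$, and the cusp terms add up to $2\Lambda(0)+2\Lambda(\frac12)$. The lines in the last sum are the Farey edges $\pm(b/d,a/c)$, where $a,b,c,d$ are positive integers with $ad-bc=1$. For these, $|u|=2bc+1$. Writing $\tau(n)$ for the number of divisors of $n$, we obtain
\[
\sum_{n\ge1}\tau(n)\,\tau(n+1)\Big((2n+1)\log\frac{n+1}n-2\Big)=\log2\pi-1 .
\]
This is the case $r_1=r_2=0$, $d=n=1$ of an identity that Fedosova, Klinger-Logan and Radchenko \cite[Theorem 1]{FKR} proved by holomorphic projection of products of Eisenstein series.

\end{document}
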